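# A short proof of the Li–Zhou theorem on regularized integrals and A-cycle integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhou proved that the regularized integral of an elliptic function over $E_\tau^n$ is almost holomorphic in $\tau$, and that its holomorphic limit is the average of the $n!$ ordered $A$-cycle integrals. They deduced mixed-weight quasimodularity of each ordered integral, with a formula for each weight component. We give a short self-contained proof of the whole theorem. The regularized integral and the average are two values of one explicit polynomial, and the average appears because the unit cube splits into $n!$ simplices of equal volume. We also obtain a closed formula for the weight components.

## 1. The theorem

### Notation

Let $\mathbf H$ be the upper half-plane, $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$ and $E_\tau=\mathbb C/\Lambda_\tau$. Let $\Delta\subset E_\tau^n$ be the union of the diagonals. We use the coordinates
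$$z=x+\tau t,\qquad x,t\in(\mathbb R/\mathbb Z)^n .$$
In these coordinates $\Delta$ does not depend on $\tau$, and neither does the measure
$$d\mu=\prod_j\frac{d^2z_j}{\operatorname{Im}\tau}=dx\,dt .$$
Put $\partial_j=\partial/\partial z_j$ and $\delta=\prod_{i<j}(z_i-z_j)$.

A meromorphic function $\Phi(z;\tau)$ on $\mathbb C^n\times\mathbf H$ is *admissible* if it is $\Lambda_\tau$-periodic in each $z_j$ and has poles only where $z_i-z_j\in\Lambda_\tau$ for some $i\ne j$. It has *weight* $m$ if
$$\Phi\Big(\frac z{c\tau+d};\gamma\tau\Big)=(c\tau+d)^m\,\Phi(z;\tau)\qquad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z).$$

### The regularized integral

A *fraction of degree $d$* is a function $1/(\ell_1\cdots\ell_d)$, where each $\ell_k$ is a difference $z_i-z_j$ with $i<j$, repetitions allowed. It is *simple* if the $\ell_k$ are linearly independent. In particular the constant $1$ is simple. Simple fractions are locally integrable, as one sees by including the $\ell_k$ in a linear coordinate system.

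A *chart* is an open subset of $\mathbb R^{2n}\ni(x,t)$ that injects into the torus, and on which $z_i-z_j\in\Lambda_\tau$ only when $z_i=z_j$. This condition does not depend on $\tau$. Charts cover the torus: lift coinciding points of $E_\tau$ to the same point of $\mathbb C$ and take a small ball.

A function on $E_\tau^n\setminus\Delta$ is *polar* if, in a chart around each point of $E_\tau^n$, it is a finite sum of fractions times smooth functions. It is *logarithmic* if the fractions can be taken simple. For polar $f$, Li and Zhou define
$$\int^{\rm reg} f\,d\mu=\int h\,d\mu,\qquad\text{where } f=h+\sum_j\partial_jb_j\ \text{ off }\Delta, \tag{1}$$
with $h$ logarithmic and the $b_j$ polar. This is their decomposition $\omega=\alpha+\partial\beta$, written in coordinates. We prove in §3 that it exists, and in §6 that the value does not depend on it. For admissible $\Phi$ put
$$I(\Phi)=\int^{\rm reg}\Phi\,d\mu .$$

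### Ordered $A$-cycle integrals

Write an ordering of the letters $1,\dots,n$ as a word $w=w_1\cdots w_n$, and put
$$A_w(\Phi)=\int_{[0,1]^n}\Phi(x+\tau t;\tau)\,dx,\qquad 0<t_{w_1}<\dots<t_{w_n}<1. \tag{2}$$
By Cauchy's theorem this does not depend on $t$ in the indicated simplex. It is the integral $\int_{A_1}dz_{w_1}\cdots\int_{A_n}dz_{w_n}\Phi$ of [LZ1]. Let
$$\operatorname{Av}(\Phi)=\frac1{n!}\sum_wA_w(\Phi).$$

### Holomorphic limits and quasimodularity

Put $Y_\tau=1/(\tau-\bar\tau)=1/(2i\operatorname{Im}\tau)$. The elements of $\mathcal O_{\mathbf H}[1/\operatorname{Im}\tau]$ are the functions $P(\tau,Y_\tau)$ with $P\in\mathcal O_{\mathbf H}[Y]$. Such a function determines $P$, because $Y_\tau^{-2}\partial_{\bar\tau}$ acts on it as $\partial/\partial Y$. Its *holomorphic limit* $\lim_{\bar\tau\to\infty}$ is $P(\tau,0)$.

A holomorphic function $f$ on $\mathbf H$ is *quasimodular of weight $k$* if there are finitely many holomorphic functions $f_0=f,f_1,\dots$ such that
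$$f(\gamma\tau)=\sum_jf_j(\tau)\,c^j(c\tau+d)^{k-j}\qquad\text{for all }\gamma\in\mathrm{SL}_2(\mathbb Z). \tag{3}$$
As in the theorem of Li and Zhou, no growth condition is imposed on $f$ or on $\Phi$.

A finite sum of quasimodular functions determines its component of each weight. Indeed, for fixed $\tau$ the right side of (3) is a rational function of $(c,d)$, homogeneous of degree $k$, and a rational function is determined by its values at coprime pairs. We write $f^{[k]}$ for the component of weight $k$.

### Statement

For orderings $v$ and $w$, let $\operatorname{des}_w(v)$ be the number of $j$ such that $v_{j+1}$ comes before $v_j$ in $w$.

For letters $p\ne q$ put $R_{pq}\Phi=2\pi i\operatorname{Res}_{z_p=z_q}\Phi\,dz_p$, a function of the variables other than $z_p$. For a list $B=(p_1,\dots,p_s)$ of distinct letters, put
$$[B]=[p_1,[p_2,\dots,[p_{s-1},p_s]\dots]],\qquad R_B=R_{p_1p_s}\circ\dots\circ R_{p_{s-1}p_s}.$$
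The brackets are commutators in the free associative algebra on the letters. For $s=1$ we mean $[B]=p_1$ and $R_B=\mathrm{id}$. Let $\operatorname{Sym}(X_1,\dots,X_k)$ be the average of the products of $X_1,\dots,X_k$ in all $k!$ orders.

**Theorem.** *Let $\Phi$ be admissible.*

**(a)** *$I(\Phi)$ lies in $\mathcal O_{\mathbf H}[1/\operatorname{Im}\tau]$, and $\displaystyle\lim_{\bar\tau\to\infty}I(\Phi)=\operatorname{Av}(\Phi)$.*

**(b)** *If $\Phi$ has weight $m$, then $I(\Phi)$ is modular of weight $m$ and $\operatorname{Av}(\Phi)$ is quasimodular of weight $m$.*

**(c)** *If $\Phi$ has weight $m$, then each $A_w(\Phi)$ is a sum of quasimodular functions of weights $m,m-1,\dots,m-n+1$, and $A_w(\Phi)^{[m]}=\operatorname{Av}(\Phi)$. All the components are given by the following identity of polynomials in $N$:*
$$\sum_{r=0}^{n-1}N^{n-r}A_w(\Phi)^{[m-r]}=\sum_v\binom{N+n-1-\operatorname{des}_w(v)}{n}A_v(\Phi). \tag{4}$$

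**(d)** *Every ordering has an expansion $w=\sum c_{B_1,\dots,B_k}\operatorname{Sym}([B_1],\dots,[B_k])$ with rational coefficients, where the lists in each term partition the letters. For any such expansion,*
$$A_w(\Phi)=\sum c_{B_1,\dots,B_k}\lim_{\bar\tau\to\infty}I(R_{B_1}\cdots R_{B_k}\Phi).$$
*If $\Phi$ has weight $m$, then $I(R_{B_1}\cdots R_{B_k}\Phi)$, an integral over $E_\tau^k$, is modular of weight $m-n+k$.*

Apart from formula (4), this is the main theorem of [LZ1] (Theorem 1.3) in its detailed form (Theorems 3.4 and 3.9). Part (d) is Li and Zhou's formula for the weight components. Its coefficients can be read off from Solomon [So].

## 2. Earlier proofs, and what is new

Douglas and Dijkgraaf argued on physical grounds that surface integrals and $A$-cycle integrals differ by contact terms that disappear in the holomorphic limit; see [Di]. Goujard and Möller [GM, Theorem 5.8] proved mixed-weight quasimodularity of ordered integrals, for quasi-elliptic integrands. A recent treatment is [HM]. Oberdieck and Pixton [OP, Theorem 7] proved, by explicit residue formulas, that for elliptic integrands the average has pure weight.

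I know two earlier routes to the comparison (a).

* The original proof [LZ1] first develops a push-forward and a Fubini theorem for regularized integrals. It then integrates one variable at a time over a system of moving parallelograms. The result is a sum over marked rooted forests, which is evaluated by a noncommutative identity based on Duhamel's formula.
* The simplest earlier approach I know is that of the sequel [LZ2, §§2, 4], which gives shorter proofs of part of the theorem. It derives iterated-residue formulas for both kinds of integral and compares them. It still uses the push-forward and Fubini theorems of [LZ1], together with rings of quasi-elliptic and almost-elliptic functions and the addition formula for the Weierstrass $\zeta$-function.

Zhou [Zh] gives a cohomological account of the regularized integral. Gui, Li and Tang [GLT] relate the two kinds of integral under an integrability condition. The papers [OP, LZ2] also prove holomorphic anomaly equations, which are not part of the theorem above.

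**What is new** is the following.

1. A direct proof of (a), which treats all variables at once (§4). It uses integration by parts and the ordinary Fubini theorem. It needs no iterated regularized integrals, residues, special functions or combinatorial identities.
2. The closed formula (4), which I have not found in the literature, and a proof of (c) that needs no Lie theory (§5).

Several ingredients are classical. Lemma 1 is a standard fact about hyperplane arrangements; see [BV]. The contour shift (8) is also used in [LZ1], and our deduction of (d) follows theirs. The binomial coefficients in (4) are those of riffle shuffles [BD] and Eulerian idempotents [Re, Chapter 3]. Section 6 uses Gelfand's method of complex powers [GS]. Everything we need from these sources is proved below.

## 3. Reduction of poles

Let $V_d$ be the linear span of the fractions of degree $d$.

**Lemma 1.** *A non-simple fraction $F$ of degree $d$ equals $\sum_j\partial_jS_j$ with $S_j\in V_{d-1}$. Hence every fraction is a finite sum*
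$$F=\sum_LQ_L(\partial)\,L,$$
*where the $L$ are simple fractions and the $Q_L$ are polynomials with constant coefficients.*

*Proof.* Let $F=1/(\ell_1\cdots\ell_d)$. Number the factors so that $\ell_1,\dots,\ell_r$ is a basis of their span; then $r<d$. Complete this basis to a linear coordinate system. Since $F$ is a function of $\ell_1,\dots,\ell_r$, homogeneous of degree $-d$, Euler's identity gives
$$\sum_{k=1}^r\frac{\partial}{\partial\ell_k}(\ell_kF)=(r-d)F .$$
Each $\ell_kF$ is a fraction of degree $d-1$. This proves the first assertion, and the second follows by induction on $d$. ∎

Let $\varphi$ be smooth with compact support in a chart. By the Leibniz rule, $\varphi\,Q(\partial)L-L\,Q(-\partial)\varphi$ has the form $\sum_j\partial_jb_j$, with the $b_j$ polar and supported in $\operatorname{supp}\varphi$. So $\varphi F$ has a decomposition (1), and
$$\int^{\rm reg}\varphi F\,d\mu=\sum_L\int L\cdot Q_L(-\partial)\varphi\;d\mu . \tag{5}$$
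By a partition of unity, every polar function has a decomposition (1).

## 4. Proof of (a) and (b)

### Proof of (a)

Fix a finite smooth partition of unity $\rho_\alpha(x,t)$ on the torus, independent of $\tau$, with each $\rho_\alpha$ compactly supported in a chart. Let $M\ge1$ bound the pole orders of $\Phi$ along the hyperplanes $z_i=z_j$ of $\mathbb C^n\times\mathbf H$. In the chart of $\rho_\alpha$, the function
$$\varphi_\alpha(x,t;\tau)=\rho_\alpha(x,t)\,(\delta^M\Phi)(x+\tau t;\tau)$$
is smooth in all variables and holomorphic in $\tau$, and $\rho_\alpha\Phi=\varphi_\alpha\delta^{-M}$. By Lemma 1, write $\delta^{-M}=\sum_LQ_L(\partial)L$.

For a parameter $Y$, consider the commuting operators
$$D_j^Y=\frac\partial{\partial x_j}+Y\Big(\frac\partial{\partial t_j}-\tau\frac\partial{\partial x_j}\Big),$$
and define
$$P(\tau,Y)=\sum_{\alpha,L}\int L(x+\tau t)\cdot Q_L(-D^Y)\varphi_\alpha\;dx\,dt . \tag{6}$$
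Each integrand is formed in its chart and extended by zero to the torus. We make three observations.

*First, $P\in\mathcal O_{\mathbf H}[Y]$.* The integrands are polynomials in $Y$ whose coefficients are holomorphic in $\tau$. The linear forms in $L$ have real coefficients, so $|L(x+\tau t)|\le C\,|L(x+it)|$ for $\tau$ in a compact subset of $\mathbf H$. This bound is locally integrable because $L$ is simple. So the integrals converge absolutely, and their coefficients are holomorphic in $\tau$.

*Second, $P(\tau,Y_\tau)=I(\Phi)$.* We have $D_j^Yz_j=1$ and $D_j^Y\bar z_j=1-Y(\tau-\bar\tau)$. Hence $D_j^{Y_\tau}=\partial_j$, and the claim is (5).

*Third, $P(\tau,0)=\operatorname{Av}(\Phi)$.* Here $D_j^0=\partial/\partial x_j$. By Fubini's theorem we may integrate over $x$ first in (6). For almost every $t\in(\mathbb R/\mathbb Z)^n$ the $t_j$ are distinct, and then the $x$-torus does not meet $\Delta$. Along it each $L$ is smooth, and $\partial/\partial x_j$ acts on the holomorphic function $L$ as $\partial_j$. Ordinary integration by parts in $x$ therefore gives
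$$\sum_{\alpha,L}\int L\cdot Q_L(-D^0)\varphi_\alpha\,dx=\sum_\alpha\int\delta^{-M}\varphi_\alpha\,dx=\int\Phi(x+\tau t;\tau)\,dx .$$
By (2), this equals $A_w(\Phi)$ on the simplex $0<t_{w_1}<\dots<t_{w_n}<1$. These $n!$ simplices fill the unit cube up to a null set, and each has volume $1/n!$. Integrating over $t$ gives $\operatorname{Av}(\Phi)$. ∎

### Proof of (b)

Put $\lambda=c\tau+d$. The map $z\mapsto z/\lambda$ is an isomorphism $E_\tau^n\to E_{\gamma\tau}^n$. It preserves $d\mu$ and $\Delta$, and it multiplies each fraction and each $\partial_j$ by a constant. So it carries decompositions (1) to decompositions (1). Therefore
$$I(\Phi)(\gamma\tau)=\lambda^m\,I(\Phi)(\tau).$$
Now $Y_{\gamma\tau}=|\lambda|^2Y_\tau=\lambda^2Y_\tau-c\lambda$. A polynomial in $\mathcal O_{\mathbf H}[Y]$ is determined by its values at $Y=Y_\tau$, so
$$P(\gamma\tau,\lambda^2Y-c\lambda)=\lambda^mP(\tau,Y) \tag{7}$$
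identically in $Y$. At $Y=c/\lambda$ this reads $P(\gamma\tau,0)=\lambda^mP(\tau,c/\lambda)$, which is the law (3) of weight $m$ for $\operatorname{Av}(\Phi)$. ∎

## 5. Proof of (c) and (d)

The formula
$$R_{pq}\Phi=\frac{2\pi i}{(M-1)!}\,\partial_p^{M-1}\big((z_p-z_q)^M\Phi\big)\Big|_{z_p=z_q}$$
shows that $R_{pq}\Phi$ is meromorphic, with poles only on the diagonals of the remaining $n-1$ variables. It inherits periodicity from $\Phi$, so it is admissible. If $\Phi$ has weight $m$, then $R_{pq}\Phi$ has weight $m-1$, because $z\mapsto z/\lambda$ divides $dz_p$ by $\lambda$.

Suppose $p$ and $q$ are adjacent in an ordering $u\,pq\,v$, where $u$ and $v$ are words. Then
$$A_{upqv}(\Phi)-A_{uqpv}(\Phi)=A_{uqv}(R_{pq}\Phi). \tag{8}$$
To see this, fix every variable except $z_p$ on its contour. The two contours for $z_p$ run just below and just above that of $z_q$. Their difference is the positively oriented boundary of an annulus in which the only possible pole is $z_q$. Now apply the residue theorem.

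### Proof of (c)

**The weights.** We use induction on $n$. For $n=1$ we have $A_w(\Phi)=\operatorname{Av}(\Phi)$, and (b) applies. For $n>1$, the right side of (8) is by induction a sum of quasimodular functions of weights $m-1,\dots,m-n+1$. Adjacent transpositions connect any two orderings, so $A_w(\Phi)-\operatorname{Av}(\Phi)$ is also such a sum. With (b), this proves the first sentence of (c).

**Formula (4).** It suffices to treat integers $N\ge1$. For a colouring $\kappa$ of the letters by $1,\dots,N$, let $w^\kappa$ be the result of sorting $w$ by increasing colour, keeping the order within each colour. Then $w^\kappa=v$ exactly when
$$\kappa(v_1)\le\dots\le\kappa(v_n),$$
with strict inequality at the places counted by $\operatorname{des}_w(v)$. There are $\binom{N+n-1-\operatorname{des}_w(v)}n$ such colourings. So we must show that
$$e_w(\Phi)=\sum_\kappa A_{w^\kappa}(\Phi)-\sum_rN^{n-r}A_w(\Phi)^{[m-r]}$$
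vanishes. We show by induction on $n$ that it is independent of $w$ and sums to zero over $w$.

Independence is trivial for $n=1$. For $n>1$ we claim that
$$e_{upqv}(\Phi)-e_{uqpv}(\Phi)=e_{uqv}(R_{pq}\Phi). \tag{9}$$
In the sum over $\kappa$, the terms with $\kappa(p)\ne\kappa(q)$ cancel, because the two sorted words coincide. The colourings with $\kappa(p)=\kappa(q)$ correspond bijectively to colourings of the letters other than $p$. For these, $p$ and $q$ stay adjacent after sorting, and (8) gives the term $A_{(uqv)^\kappa}(R_{pq}\Phi)$. In the sum over $r$, take the component of (8) of weight $m-r=(m-1)-(r-1)$, and note that $N^{n-r}=N^{(n-1)-(r-1)}$. This proves (9). Its right side is zero by induction, so $e_w(\Phi)$ is independent of $w$.

Now sum over $w$. By symmetry under relabelling, every ordering occurs equally often as $w^\kappa$, hence $N^n$ times. So the first sum contributes $N^nn!\operatorname{Av}(\Phi)$. The second contributes the same, because $\sum_wA_w(\Phi)$ has pure weight $m$ by (b). Hence $e_w(\Phi)=0$. ∎

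### Proof of (d)

The word $w$ is a product of brackets of length one. Any product $[B_1]\cdots[B_k]$ differs from its symmetrization by a combination of such products with $k-1$ factors, since by the Jacobi identity $[[B],[B']]$ is a combination of brackets $[B'']$. Induction on $k$ gives an expansion of $w$.

Extend $A_w$ linearly in $w$. For $B=(p_1,\dots,p_s)$ we have
$$A_{u[B]v}(\Phi)=A_{u\,p_s\,v}(R_B\Phi).$$
Indeed, expand every commutator in $[B]$ except the innermost. In each term, (8) replaces $[p_{s-1},p_s]$ by $p_s$ and $\Phi$ by $R_{p_{s-1}p_s}\Phi$. Then repeat.

Apply this to $B_k,B_{k-1},\dots,B_1$, in that order, in each of the $k!$ products in the symmetrization. The $k$ surviving letters occur once in every order, so
$$A_{\operatorname{Sym}([B_1],\dots,[B_k])}(\Phi)=\operatorname{Av}(R_{B_1}\cdots R_{B_k}\Phi).$$
The function $R_{B_1}\cdots R_{B_k}\Phi$ is admissible in $k$ variables. It is obtained by taking $n-k$ residues, so it has weight $m-n+k$ when $\Phi$ has weight $m$. Now apply (a) and (b). ∎

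## 6. The regularized integral is well defined

The statement of the theorem presupposes that (1) does not depend on the decomposition. Proofs are in [LZ1] and [Zh]. We include a short one so that nothing above rests on those papers. Fix $\tau$.

**Lemma 2.** *If $h$ is logarithmic and $h=\sum_j\partial_jb_j$ off $\Delta$ with the $b_j$ polar, then $\int h\,d\mu=0$.*

*Proof.* Choose a smooth function $g_0$ on $E_\tau$ that is positive away from $0$ and equals $|z|^2$ near $0$. Put $g=\prod_{i<j}g_0(z_i-z_j)$. In each chart $g=u|\delta|^2$ with $u$ smooth and positive. For polar $f$ and large $\operatorname{Re}s$, put
$$Z_f(s)=\int g^sf\,d\mu .$$
Call a function of $s$ *tame* if it extends meromorphically to $\operatorname{Re}s>0$ and stays bounded as $s\to0^+$. We claim that every $Z_f$ is tame.

By a partition of unity, it suffices to prove that
$$J(F,\varphi)=\int_{\mathbb C^n}|\delta|^{2s}F\varphi\,d\mu$$
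is tame for $F\in V_d$. Here $\varphi(z,s)$ is any smooth function that is entire in $s$ and vanishes for $z$ outside a fixed compact set; it absorbs the factor $u^s$.

We use induction on $d$. If $F$ is a simple fraction, then $J(F,\varphi)$ is tame because $F$ is locally integrable. This covers $d=0$. If $F$ is a non-simple fraction, write $F=\sum_j\partial_jS_j$ as in Lemma 1. For large $\operatorname{Re}s$ the functions $|\delta|^{2s}S_j$ are $C^1$, and integration by parts gives
$$J(F,\varphi)+s\,J\Big(\sum_jS_j\frac{\partial_j\delta}\delta,\ \varphi\Big)=-\sum_jJ(S_j,\partial_j\varphi).$$
The right side is tame by induction. Also $\sum_jS_j\,\partial_j\delta/\delta$ lies in $V_d$, since $\partial_j\delta/\delta\in V_1$.

Let $\mathbf J$ be the vector of the $J(F,\varphi)$, as $F$ runs over the finitely many fractions of degree $d$. We have shown that $(1+sC)\mathbf J$ is tame for a constant matrix $C$, whose rows for simple fractions are zero. The matrix $(1+sC)^{-1}$ is rational in $s$ and regular at $0$. So $\mathbf J$ is tame, which proves the claim.

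Finally, $f=\sum_jb_j\,\partial_j\log g$ is polar, because $\partial_j\log g=\partial_j\log u+\partial_j\delta/\delta$ in each chart. Integration by parts gives $Z_h(s)=-sZ_f(s)$ for large $\operatorname{Re}s$, and hence on $\operatorname{Re}s>0$ by continuation. Since $h$ is integrable, $Z_h$ is given by its defining integral on that whole half-plane. Let $s\to0^+$. The left side tends to $\int h\,d\mu$ by dominated convergence, and the right side tends to $0$. ∎

## 7. Two examples

These examples are not used in the proof.

**The polynomial $P$.** Let $\Phi=\wp(z_1-z_2)$, so that $M=2$ and $\delta^{-2}=-\partial_1\delta^{-1}$. By the Cauchy–Pompeiu formula, the coefficient of $Y$ in (6) is
$$(\bar\tau-\tau)\sum_\alpha\int\delta^{-1}\,\frac{\partial\varphi_\alpha}{\partial\bar z_1}\,d\mu=2\pi i .$$
The constant term is the quasi-period $-\frac{\pi^2}3E_2$, where $E_2$ is the Eisenstein series. So $I(\Phi)=-\frac{\pi^2}3E_2+\pi/\operatorname{Im}\tau$, as in [LZ1].

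**Formula (4).** Let $\Phi=\wp(z_1-z_2)\wp(z_2-z_3)\wp(z_3-z_4)\wp(z_4-z_1)$, of weight $8$. By [LZ1, Example 3.12], the eight orderings that go round the square give $f_8+2f_6$ and the other sixteen give $f_8-f_6$, for certain quasimodular forms $f_k$ of weight $k$. For $w=1234$ the right side of (4) is
$$N^4(f_8-f_6)+3f_6\left[\binom{N+3}4+3\binom{N+2}4+3\binom{N+1}4+\binom N4\right]=N^4f_8+2N^2f_6 ,$$
which is the left side.
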